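\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cantor}{{}^\omega 2}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\forces}{\Vdash}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\ON}{\mathrm{ON}}
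\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\title{The Destruction and the Preservation of the Axiom of Determinacy by Forcings Which Add Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$\ZF$ proves that if $\bbP$ is a surjective image of $\lambda \times \reals$ and a $\bbP$-generic extension $V[G] \neq V$ satisfies $\AD$, then $\Theta^{V[G]} \leq \lambda$. In particular, every nontrivial forcing on $\reals$ forces $\neg\AD$, whether or not the ground model satisfies $\AD$. $\ZF$ also proves that if a forcing of any size adds a real and forces $\AD$, then the new $\omega_1$ is weakly Mahlo in the ground model. The bound on $\lambda$ is optimal: $\ZF + \AD_\reals$ proves that $L(\reals)$ is a generic extension of an inner model $M \models \ZF + \DC + \AD$ with fewer reals, by a forcing on $\Theta^{L(\reals)} \times \reals^M$. Thus a forcing can add a real and preserve $\AD$, which answers a question of Ikegami and Trang.
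\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The axiom of determinacy, $\AD$, asserts that every two player game of length $\omega$ with integer moves is determined. Write $\reals$ for ${}^\omega\omega$, and $\Theta$ for the least nonzero ordinal onto which $\reals$ does not surject. The truth of $\AD$ depends only on $\reals$ and $\pow(\reals)$, so it survives any forcing that leaves these two sets unchanged. This paper concerns the forcings that change them. A forcing is called nontrivial if none of its generic filters lies in the ground model.

Chan and Jackson \cite{CJ} proved from $\ZF + \AD$ and the regularity of $\Theta$ that a nontrivial forcing which is a surjective image of $\reals$ forces $\neg\AD$. By an argument found in discussion with Goldberg, they also showed that $\AD$ is destroyed by every wellorderable forcing which adds a real. Ikegami and Trang \cite{IT} later removed the regularity of $\Theta$ from the first result. They showed as well that over a model of $\AD^+ + V = L(\pow(\reals))$, a forcing which increases $\Theta$ destroys $\AD$.

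In the other direction, Ikegami and Trang obtained from $\AD_\reals$ a model of $\AD$ over which some forcing adds a set of reals and preserves $\AD$. That forcing adds no reals. The question which motivated their work is left open in \cite{IT}:

\begin{question}\label{main question}
(Ikegami and Trang) Can a forcing add a real and preserve $\AD$?
\end{question}

The destruction theorems above treat forcings on $\reals$ and forcings on an ordinal. A natural class containing both consists of the surjective images of $\lambda \times \reals$, where $\lambda$ is an ordinal. If $V = L(Z,\reals)$ for a set of ordinals $Z$, then every forcing is of this kind. The first result extends the theorem of Chan, Jackson, Ikegami, and Trang into this class and drops all determinacy assumptions on the ground model.

\medskip
\noindent\textbf{Theorem \ref{small forcing theorem}.}
\textit{Assume $\ZF$. Let $\bbP$ be a forcing which is a surjective image of $\lambda \times \reals$, and let $G \subseteq \bbP$ be generic over $V$. If $V[G] \models \AD$ and $\lambda < \Theta^{V[G]}$, then $V[G] = V$.}
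\medskip

The second result has no restriction on the size of the forcing.

\medskip
\noindent\textbf{Corollary \ref{Mahlo corollary}.}
\textit{Assume $\ZF$. If a generic extension $V[G]$ has a new real and satisfies $\AD$, then $\omega_1^{V[G]}$ is weakly Mahlo in $V$. In particular, every forcing which adds a real and preserves $\omega_1$ forces $\neg\AD$.}
\medskip

This is derived from a theorem on arbitrary inner models. The closest earlier work is by Veli\v{c}kovi\'c and Woodin \cite{VW}, whose coding theorem is used in the proof. They showed under $\AD + V = L(\reals)$ that an inner model containing a Suslin prewellordering of length $\omega_1$ has all the reals. The statement about $\omega_1$-preserving forcings could also be obtained from their Lemma 2 and a Solovay game.

Both results point toward a negative answer to Question \ref{main question}. The main theorem shows that the answer is nevertheless consistently positive, and that an example occurs at the first value of $\lambda$ allowed by Theorem \ref{small forcing theorem}.

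\medskip
\noindent\textbf{Theorem \ref{main theorem}.}
\textit{Assume $\ZF + \AD$ and that there is a normal fine measure on $\pow_{\omega_1}(\reals)$. Let $\lambda = \Theta^{L(\reals)}$. There are an inner model $M \models \ZF + \DC + \AD$ with $\reals^M \neq \reals$, a forcing $\bbP \in M$ which is a surjective image of $\lambda \times \reals^M$ in $M$, and a filter $G \subseteq \bbP$ generic over $M$ so that $M[G] = L(\reals)$.}
\medskip

The hypothesis follows from $\AD_\reals$ by a theorem of Solovay \cite{Solovay}. Woodin showed that it is equiconsistent with the existence of $\omega^2$ Woodin cardinals; see \cite{Trang}.

The model $M$ has the form $L(Z,\reals^M)$ for a set of ordinals $Z$. A generic extension of such a model in which $\reals^M$ is countable satisfies the axiom of choice. So $\reals^M$ has to contain a perfect set in $L(\reals)$, and this requirement guides the construction. One starts from a model of $\AD$ with countably many reals and takes its generic ultrapower by a perfect set of mutually generic Cohen reals. The ultrapower still satisfies $\AD$, and adjoining a single code for the perfect set recovers every real. The set $Z$ is chosen in advance to ensure that this code is set generic. Perfect sets of Cohen reals were used to generate choiceless inner models in \cite[Theorem 10]{VW}. The genericity argument rests on ideas of Vop\v{e}nka, Woodin, Solovay, and Grigorieff \cite{Grigorieff}.

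Here $L(\reals)$ is the extension. Whether $L(\reals)$ can be the ground model of such an example is not settled in this paper; see Question \ref{final question}.

\section{Partition Properties and Ground Model Bounds}\label{preliminaries}

Forcings are preorders on sets. An inner model is a transitive model of $\ZF$ containing all ordinals. The spaces $\reals^n$ are identified with $\reals$ by recursive homeomorphisms. Dependent choice is not assumed unless it is mentioned.

\begin{definition}\label{partition definition}
Let $[X]^\omega$ be the set of increasing functions from $\omega$ into a set of ordinals $X$. Such a function $f$ is of the correct type if there is a $g : \omega \times \omega \rightarrow \ON$ so that each $g(n,\cdot)$ is increasing with supremum $f(n)$.

For an uncountable regular cardinal $\kappa$, write $\kappa \rightarrow (\kappa)^\omega_2$ if for each $\Phi : [\kappa]^\omega \rightarrow 2$ there is a club $C \subseteq \kappa$ so that $\Phi$ is constant on the members of $[C]^\omega$ of the correct type.
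\end{definition}

Let $C(\xi)$ denote the $\xi^\text{th}$ element of a club $C \subseteq \kappa$, and let $C^* = \{C(\omega \cdot \xi + \omega) : \xi < \kappa\}$. Every member of $[C^*]^\omega$ is of the correct type.

\begin{fact}\label{AD facts}
Assume $\ZF + \AD$.

\noindent (1) Every set of reals has the Baire property and the perfect set property. A wellordered union of meager sets is meager.

\noindent (2) Every relation $R \subseteq (\cantor)^n \times \reals$ with nonempty sections has a uniformization on a comeager set.

\noindent (3) (Wadge) For $A,B \subseteq \reals$, either $A$ is Wadge reducible to $B$, or $B$ is Wadge reducible to $\reals \setminus A$.

\noindent (4) (Solovay, Martin) The club filter on $\omega_1$ is a normal ultrafilter, and $\omega_1 \rightarrow (\omega_1)^\omega_2$.
\end{fact}

These are standard; \cite{Chan} and \cite{Kanamori} are general references.

\begin{fact}\label{o fact}
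Assume $\ZF + \AD$. For $A \subseteq \reals$, let $o(A)$ be the supremum of the lengths of the prewellorderings of $\reals$ which are Wadge reducible to $A$. Then $o(A) < \Theta$. For each $\gamma < \Theta$, the set $\{A : o(A) \leq \gamma\}$ is contained in a surjective image of $\reals$.
\end{fact}

\begin{proof}
Each ordinal below $o(A)$ is the rank of some real in some continuous preimage of $A$, and so is determined by a pair of reals. For the second statement, fix a prewellordering $B$ of length $\gamma + 1$. If $o(A) \leq \gamma$, then $B$ does not reduce to $A$, so $A$ reduces to the complement of $B$.
\end{proof}

\begin{fact}\label{stable fact}
Assume $\ZF + \AD$. For $A \subseteq \reals$, let $\delta_A$ be the least $\delta$ so that $A,\reals \in L_\delta(A,\reals)$ and $L_\delta(A,\reals)$ is a $\Sigma_1$ elementary substructure of $L(A,\reals)$.

\noindent (1) $\delta_A$ is a regular cardinal below $\Theta$, and $\delta_A \rightarrow (\delta_A)^\omega_2$.

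\noindent (2) Every subset of $\delta_A$ is $\Sigma_1$ definable in $L(A,\reals)$ from $A$, $\reals$, and a real.

\noindent (3) The ordinals $\delta_A$ are cofinal in $\Theta$.
\end{fact}

\begin{proof}
See \cite[Section 2]{CJ}. The partition property is from \cite{KKMW}. Statement (2) is the Moschovakis coding lemma applied to a $\Sigma_1$ prewellordering of length $\delta_A$.
\end{proof}

The next fact is the ground club lemma of \cite{CJ}, restated for inner models.

\begin{fact}\label{ground club fact}
(Chan and Jackson) Assume $\ZF$ and $\kappa \rightarrow (\kappa)^\omega_2$. Let $M$ be an inner model so that every $F : \kappa \rightarrow \kappa$ is pointwise bounded by some $g : \kappa \rightarrow \kappa$ in $M$. Then $\reals \subseteq M$.
\end{fact}

\begin{proof}
Color $f \in [\kappa]^\omega$ according to whether $f \in M$, and let $D$ be a homogeneous club. Let $g \in M$ bound the function $\alpha \mapsto \min(D \setminus (\alpha + 1))$. The limit ordinals below $\kappa$ which are closed under $g$ form a club $C \subseteq D$ with $C \in M$. The sequence $c_i = C(\omega \cdot i + \omega)$, $i \in \omega$, is in $M$. All its infinite subsequences are of the correct type, so they are in $M$ by homogeneity. Therefore every subset of $\omega$ is in $M$.
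\end{proof}

\section{Forcings on $\lambda \times \reals$ with $\lambda$ Less than $\Theta$}\label{small forcings}

The argument of \cite{CJ} uses determinacy in the ground model and the regularity of $\Theta$ to bound the complexity of names for reals. In this section the perfect set property of the extension takes over that role. The first lemma is a version of the reflection argument of \cite[Section 5]{CJ} which asks for no determinacy in the ground model.

\begin{lemma}\label{reflection lemma}
Assume $\ZF + \AD$. Let $X$ be a transitive set, let $\bbP$ be a forcing with $\bbP, {\leq_\bbP} \in X$, and let $G \subseteq \bbP$ be generic over $L(X)$, with $G \in V$. Suppose $L(X)[G]$ contains every real and a surjection of $\reals$ onto $X$. Then $\reals \subseteq L(X)$.
\end{lemma}

\begin{proof}
The set $X \cup \{X,G\}$ is transitive. Let $\pi \in L(X)[G]$ map $\reals$ onto it, and let $A = \{(x,y) : \pi(x) \in \pi(y)\}$. Then $\pi$ is the unique function on $\reals$ satisfying $\pi(y) = \{\pi(x) : (x,y) \in A\}$. It follows that $\pi \in L(A,\reals)$, and so $L(A,\reals) = L(X)[G]$. Let $\kappa = \delta_A$. Since $\pi$ is $\Sigma_1$ definable from $A$ and $\reals$, it belongs to $L_\kappa(A,\reals)$. Hence so do $X$ and $G$.

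By Fact \ref{ground club fact}, it suffices to bound a given $F : \kappa \rightarrow \kappa$ by a function from $\kappa$ to $\kappa$ in $L(X)$. By Fact \ref{stable fact}, there are a $\Delta_0$ formula $\theta$ and a parameter $a = (e,A,\reals)$, with $e \in \reals$, so that for $\gamma,\beta < \kappa$,
$$F(\gamma) = \beta \quad \Leftrightarrow \quad L(A,\reals) \models (\exists w)\theta(w,\gamma,\beta,a).$$

The hierarchy $L_\eta(X)$, the formation of check names, the evaluation of names, and the forcing relation for a fixed $\Delta_0$ formula are all $\Delta_1$ provably in $\ZF$. Thus ``there is a $\bbP$-name in $L(X)$ whose value by $G$ is $a$'' is a true $\Sigma_1$ statement in $L(A,\reals)$ with parameters in $L_\kappa(A,\reals)$. So there is such a name $\dot a \in L(X) \cap L_\kappa(A,\reals)$. Choose $p \in G$ forcing over $L(X)$ that for every $\gamma < \check\kappa$, there are an ordinal $\beta$ and a set $w$ with $\theta(w,\gamma,\beta,\dot a)$.

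For $\gamma < \kappa$ and $\eta \in \ON$, let
$$D_{\gamma,\eta} = \{q \in \bbP : (\exists \beta < \eta)(\exists \dot w \in L_\eta(X))(q \forces_\bbP \theta(\dot w,\check\gamma,\check\beta,\dot a))\}.$$
By replacement in $L(X)$, some $D_{\gamma,\eta}$ is dense below $p$. Let $g(\gamma)$ be the least such $\eta$. Then $g \in L(X)$. For fixed $\gamma < \kappa$, the existence of such an $\eta$ is a $\Sigma_1$ statement about $\gamma$, $p$, $\dot a$, $\bbP$, and $X$. These all lie in $L_\kappa(A,\reals)$, so $g(\gamma) < \kappa$. Finally, $G$ meets $D_{\gamma,g(\gamma)}$, which gives $F(\gamma) < g(\gamma)$.
\end{proof}

\begin{theorem}\label{small forcing theorem}
Assume $\ZF$. Let $\bbP$ be a forcing which is a surjective image of $\lambda \times \reals$, and let $G \subseteq \bbP$ be generic over $V$. If $V[G] \models \AD$ and $\lambda < \Theta^{V[G]}$, then $V[G] = V$.
\end{theorem}

\begin{proof}
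One may take $\lambda$ to be infinite. Pulling the order back along the surjection does not change the extension, so one may also take $\bbP$ to be a preorder on $\lambda \times \reals^V$. By Fact \ref{stable fact} in $V[G]$, fix $\kappa$ with $\lambda < \kappa < \Theta^{V[G]}$ so that in $V[G]$, $\kappa$ is regular and $\kappa \rightarrow (\kappa)^\omega_2$.

\medskip
\noindent Claim 1: $\reals^V$ is uncountable in $V[G]$.

Otherwise $\bbP$ is wellorderable of cardinality less than $\kappa$ in $V[G]$. Let $F : \kappa \rightarrow \kappa$ be in $V[G]$, and let $\dot F$ be a name for it which is forced to be a function. In $V$, let
$$g(\gamma) = \sup\{\beta < \kappa : (\exists q \in \bbP)(q \forces_\bbP \dot F(\check\gamma) = \check\beta)\}.$$
Each condition contributes at most one $\beta$, so $g(\gamma) < \kappa$ by the regularity of $\kappa$ in $V[G]$. Also $F(\gamma) \leq g(\gamma)$. Fact \ref{ground club fact} now gives $\reals^{V[G]} = \reals^V$, which is absurd since $\reals^V$ was countable in $V[G]$.

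\medskip
\noindent Claim 2: $\reals^{V[G]} = \reals^V$.

Work in $V[G]$. By Claim 1 and the perfect set property, there is a system $\langle u_s : s \in {}^{<\omega}2 \rangle$ of finite sequences so that $u_{s0}$ and $u_{s1}$ are incompatible extensions of $u_s$, and $\bigcup_n u_{z \rest n} \in \reals^V$ for all $z \in \cantor$. Let $t \subseteq \omega$ code this system. Every real is then recursive in $t$ and a member of $\reals^V$. Moreover $\reals^V$ surjects onto $\cantor$, so there is a surjection $\rho : \reals^V \rightarrow \lambda$.

Let $\dot t$ and $\dot\rho$ be names for $t$ and $\rho$. In $V$, let
$$B = \{(n,p) : p \forces_\bbP \check n \in \dot t\} \subseteq \omega \times \bbP, \qquad C = \{(r,\alpha,p) : p \forces_\bbP \dot\rho(\check r) = \check\alpha\} \subseteq \reals^V \times \lambda \times \bbP.$$
Let $Y$ be the closure of $\lambda \cup V_\omega \cup \reals^V$ under the formation of finite subsets, and let
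$$X = Y \cup \{\lambda,\reals^V,\bbP,{\leq_\bbP},B,C\}.$$
The set $Y$ is transitive and the six added sets are subsets of $Y$. So $X$ is a transitive set in $V$, and $G$ is generic over $L(X)$. The model $L(X)[G]$ contains $t$ and $\reals^V$, and hence all reals of $V[G]$. It also contains $\rho$. It therefore has a surjection from its reals onto $\lambda \cup V_\omega \cup \reals^V$, and consequently onto $Y$ and onto $X$. Lemma \ref{reflection lemma}, applied in $V[G]$, gives $\reals^{V[G]} \subseteq L(X) \subseteq V$.

\medskip
\noindent Claim 3: $\lambda < \Theta^V = \Theta^{V[G]}$.

Let $0 < \eta < \Theta^{V[G]}$, and let $\dot h$ name a surjection of $\reals$ onto $\eta$. Send $(p,r)$ to the ordinal below $\eta$ which $p$ forces to be $\dot h(\check r)$, if there is one, and to $0$ otherwise. By Claim 2, this map is onto $\eta$. Thus every such $\eta$ is a surjective image of $\lambda \times \reals$ in $V$.

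In particular, $V$ has a surjection $s : \lambda \times \reals \rightarrow \kappa$. Each $s[\{\alpha\} \times \reals]$ has order type less than $\Theta^V$. If $\Theta^V \leq \lambda$, then the increasing enumerations of these sets yield a surjection of $\lambda \times \lambda$ onto $\kappa$, which is impossible. So $\lambda < \Theta^V$. Then $\lambda \times \reals$ is a surjective image of $\reals$ in $V$, and the previous paragraph shows that $\Theta^{V[G]} = \Theta^V$.

\medskip
By Claim 3, there is a surjection $\pi : \reals \rightarrow \bbP$ in $V$. Let $E = \pi^{-1}[G]$, and suppose $E \notin V$. By Claim 2, $E$ is not Wadge reducible to any set of reals in $V$. By Wadge's lemma in $V[G]$, every set of reals in $V$ reduces to $E$. Thus $o(E) \geq \Theta^V = \Theta^{V[G]}$, contrary to Fact \ref{o fact}. Hence $E \in V$, and so $G \in V$.
\end{proof}

\begin{corollary}\label{forcing on R corollary}
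Assume $\ZF$. If $\bbP$ is a nontrivial forcing which is a surjective image of $\reals$, then $1_\bbP \forces_\bbP \neg\AD$.
\end{corollary}

\begin{proof}
Take $\lambda = 1$ in Theorem \ref{small forcing theorem}.
\end{proof}

\section{Forcings of Arbitrary Size}\label{arbitrary forcings}

For a large forcing there is no direct way to bound new functions by old ones. This section instead applies the partition property on $\omega_1$ to cofinalities computed in an inner model. Genericity plays no part in the argument.

\begin{fact}\label{dominating fact}
Assume $\ZF + \AD$. Let $M$ be an inner model with $\reals \not\subseteq M$. There is a $d \in \reals$ so that for every $x \in \reals^M$, $x(n) < d(n)$ for all but finitely many $n$.
\end{fact}

\begin{proof}
A tree on $\omega$ is superperfect if each of its nodes extends to a node with infinitely many immediate successors. Kechris \cite{Kechris} showed from $\AD$ that a set of reals is either bounded under eventual domination or contains all branches of a superperfect tree. Veli\v{c}kovi\'c and Woodin \cite[Theorem 1]{VW} showed that if $T$ is a superperfect tree of increasing sequences, then every member of $\cantor$ is recursive in three branches of $T$. So the set of increasing functions in $\reals^M$ is bounded, and hence $\reals^M$ is bounded.
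\end{proof}

\begin{fact}\label{Talagrand fact}
(Talagrand \cite{Talagrand}) Let $\mathcal{F}$ be a proper filter on $\omega$ which contains the cofinite sets and has the Baire property. Then there are $k_0 < k_1 < \cdots$ so that each member of $\mathcal{F}$ meets all but finitely many of the intervals $[k_i,k_{i+1})$.
\end{fact}

\begin{theorem}\label{Mahlo theorem}
Assume $\ZF + \AD$. If $M$ is an inner model with $\reals \not\subseteq M$, then there is a club subset of $\omega_1$ consisting of regular cardinals of $M$.
\end{theorem}

\begin{proof}
Suppose not. Since the club filter is a normal ultrafilter, there are a $\rho < \omega_1$ and a club $C \subseteq \omega_1$ of limit ordinals so that $\cof^M(\alpha) = \rho$ for all $\alpha \in C$. A ladder on $\alpha \in C$ is a closed cofinal subset of $\alpha$ which has order type $\rho$ and belongs to $M$. Write $E(i)$ for the $i^\text{th}$ element of a ladder $E$.

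Call $f \in [C]^\omega$ sparse if for every ladder $E$ on $\sup f$, the following holds for all but finitely many $n$:
$$\begin{cases}
E(n) < f(n) & \quad \text{if $\rho = \omega$,} \\
E \cap [f(n),f(n+1)) \neq \emptyset & \quad \text{if $\rho > \omega$.}
\end{cases}$$

\noindent Claim 1: Every $f \in [C]^\omega$ has a sparse subsequence.

Let $\alpha = \sup f$. First suppose $\rho = \omega$. Fix a ladder $E_0$ on $\alpha$, and let $d$ be as in Fact \ref{dominating fact}. For any ladder $E$ on $\alpha$, the function $n \mapsto \min\{m : E(n) < E_0(m)\}$ is in $M$. So $E(n) < E_0(d(n))$ for all large $n$. Any subsequence of $f$ whose $n^\text{th}$ term is at least $E_0(d(n))$ for all $n$ is therefore sparse.

Now suppose $\rho > \omega$. For a ladder $E$ on $\alpha$, let $a_E = \{n : E \cap [f(n),f(n+1)) \neq \emptyset\}$. This set is infinite. Since $\cof^M(\alpha) > \omega$, the intersection of two ladders is a ladder, and $a_{E \cap E'} \subseteq a_E \cap a_{E'}$. A final segment of a ladder is also a ladder. So the sets $a_E$ generate a proper filter containing the cofinite sets. This filter has the Baire property by $\AD$. If $\langle k_i : i \in \omega \rangle$ is given by Fact \ref{Talagrand fact}, then $i \mapsto f(k_i)$ is sparse.

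\medskip
\noindent Claim 2: If $H \subseteq C$ is uncountable, then some $f \in [H]^\omega$ is not sparse.

Let $\theta > \omega \cdot \rho$ be a countable additively indecomposable ordinal, and let $\alpha \in C$ be the supremum of the first $\theta$ elements of $H$. Every nonempty final segment of $H \cap \alpha$ has order type $\theta$. Fix a ladder $E$ on $\alpha$. The intervals $[E(i),E(i+1))$, $i < \rho$, partition a final segment of $\alpha$. If all sufficiently high ones met $H$ in a finite set, then a final segment of $H \cap \alpha$ would have order type at most $\omega \cdot \rho$. So cofinally many of them meet $H$ in an infinite set. As $\rho$ is countable, there is an increasing sequence $\langle i_k : k \in \omega \rangle$ cofinal in $\rho$ so that each open interval $J_k = (E(i_k),E(i_k + 1))$ contains infinitely many points of $H$.

If $\rho = \omega$, let $f$ enumerate the set obtained by taking the first $i_k + 2$ points of $H \cap J_k$ for each $k$. Then $f(i_k + 1) < E(i_k + 1)$ for all $k$. If $\rho > \omega$, take instead the first two points of each $H \cap J_k$. Then $[f(2k),f(2k+1))$ is disjoint from $E$ for all $k$. In both cases $\sup f = \alpha$ and $f$ is not sparse.

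\medskip
By $\omega_1 \rightarrow (\omega_1)^\omega_2$, there is a club $D \subseteq C$ so that either all members of $[D^*]^\omega$ are sparse or none are. Claim 2 excludes the first alternative, and Claim 1 excludes the second.
\end{proof}

\begin{corollary}\label{Mahlo corollary}
Assume $\ZF$. If a generic extension $V[G]$ has a new real and satisfies $\AD$, then $\omega_1^{V[G]}$ is weakly Mahlo in $V$. In particular, every forcing which adds a real and preserves $\omega_1$ forces $\neg\AD$.
\end{corollary}

\begin{proof}
The ordinal $\omega_1^{V[G]}$ is regular in $V[G]$, and hence in $V$. Apply Theorem \ref{Mahlo theorem} in $V[G]$ to the inner model $V$. Every club subset of $\omega_1^{V[G]}$ in $V$ meets the resulting club, and so contains a regular cardinal of $V$.
\end{proof}

\section{Preserving $\AD$ While Adding a Real}\label{preserving AD}

For a set of ordinals $Z$ and a set of reals $I$, let $L(Z,I)$ be the least inner model which has $Z$ and $I$ as elements. Each of its members is definable in a level of its constructible hierarchy from $Z$, $I$, ordinals, and finitely many elements of $I$. Coding the level, the formula, and the ordinal parameters by one ordinal gives a surjection
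$$\Psi_{Z,I} : \ON \times {}^{<\omega}I \rightarrow L(Z,I).$$
Its definition is uniform in $Z$ and $I$, and is absolute between inner models containing them. If $\ran(s) \subseteq \ran(s')$, then every set of the form $\Psi_{Z,I}(\alpha,s)$ also has the form $\Psi_{Z,I}(\alpha',s')$.

\begin{definition}
Let $\pow_{\omega_1}(\reals)$ be the set of countable sets of reals. A countably complete ultrafilter $\mu$ on $\pow_{\omega_1}(\reals)$ is a normal fine measure if it has the following two properties.

\noindent (1) Each real belongs to $\mu$-almost every $\sigma$.

\noindent (2) If $\emptyset \neq F(\sigma) \subseteq \sigma$ for almost every $\sigma$, then some real belongs to $F(\sigma)$ for almost every $\sigma$.
\end{definition}

Property (2) implies that if $K_x \in \mu$ for each $x \in \reals$, then the diagonal intersection $\{\sigma : (\forall x \in \sigma)(\sigma \in K_x)\}$ is in $\mu$. The next fact is a form of the standard ultraproduct argument for these measures; compare \cite{Trang}.

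\begin{fact}\label{countable model fact}
Assume $\ZF + \AD$. Let $\mu$ be a normal fine measure on $\pow_{\omega_1}(\reals)$, and let $Z$ be a set of ordinals. For almost every $\sigma$, $\reals \cap L(Z,\sigma) = \sigma$ and $L(Z,\sigma) \models \DC + \AD$.
\end{fact}

\begin{proof}
Suppose that for almost every $\sigma$, a nonempty set $\mathcal{A}_\sigma \subseteq L(Z,\sigma)$ is given. Then one can select $A_\sigma \in \mathcal{A}_\sigma$ for almost every $\sigma$. Indeed, by countable completeness and finitely many uses of normality, there is a single $s \in {}^{<\omega}\reals$ so that for almost every $\sigma$, $\Psi_{Z,\sigma}(\alpha,s) \in \mathcal{A}_\sigma$ for some $\alpha$. Use the least such $\alpha$.

If almost every $L(Z,\sigma)$ had a real outside $\sigma$, one could select such reals $y_\sigma$. By countable completeness, $y_\sigma$ would be constant almost everywhere, contradicting fineness. So $\reals \cap L(Z,\sigma) = \sigma$ for almost every $\sigma$.

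Next, given sets $A_\sigma \subseteq \sigma$, let $A$ be the set of reals which belong to almost every $A_\sigma$. A diagonal intersection shows that $A \cap \sigma = A_\sigma$ for almost every $\sigma$. The same holds for binary relations, by pairing.

Suppose $\AD$ fails in almost every $L(Z,\sigma)$. Select counterexamples $A_\sigma$, and form $A$ as above. A winning strategy in the game with payoff $A$ is coded by a real, which belongs to almost every $\sigma$. For almost every $\sigma$, this strategy wins the game with payoff $A \cap \sigma = A_\sigma$ in $L(Z,\sigma)$. This is a contradiction.

Suppose $\DC_\reals$ fails in almost every $L(Z,\sigma)$. Select nonempty relations $E_\sigma \subseteq \sigma^2$ with $\ran(E_\sigma) \subseteq \dom(E_\sigma)$ which have no infinite path in $L(Z,\sigma)$. Let $E$ satisfy $E \cap \sigma^2 = E_\sigma$ almost everywhere. Any one such $\sigma$ is countable, so $E$ has an infinite path in $V$. A real coding this path belongs to almost every $\sigma$, which is again a contradiction. Finally, $\DC_\reals$ implies $\DC$ in $L(Z,\sigma)$, since this model is a definable surjective image of $\ON \times \sigma$.
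\end{proof}

The next lemma enlarges such a model until it has a perfect set of reals, without moving any ordinal. Generic ultrapowers of determinacy models by the meager ideal appear in the work of Kechris and Woodin \cite{KW}. Here they are taken along all finite subsets of a perfect set at once.

\begin{lemma}\label{ultrapower lemma}
Assume $\ZF$. Let $Z$ be a set of ordinals and $\sigma$ be a countable set of reals. Suppose $M_0 = L(Z,\sigma)$ satisfies $\AD$ and $\reals^{M_0} = \sigma$. Then there are a perfect set $P \subseteq \cantor$, an inner model $M = L(Z,\reals^M)$ with $P \subseteq M$, and an elementary embedding $j : M_0 \rightarrow M$ which is the identity on the ordinals.
\end{lemma}

\begin{proof}
Only countably many open subsets of the spaces $(\cantor)^n$ have codes in $M_0$. By Mycielski's theorem \cite{Mycielski}, there is a perfect set $P \subseteq \cantor$ so that for all $n \geq 1$, every $n$-tuple of distinct members of $P$ lies in every dense open subset of $(\cantor)^n$ coded in $M_0$.

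Regard a nonempty finite $F \subseteq P$ as a tuple listed in lexicographic order, and let $X_F = ((\cantor)^{|F|})^{M_0}$. Let $U_F$ consist of those $A \subseteq X_F$ in $M_0$ for which there is a basic open neighborhood of the tuple $F$ in which $M_0$ thinks that $A$ is comeager. This is a proper filter on $\pow(X_F)^{M_0}$.

\medskip
\noindent Claim: Every $f : X_F \rightarrow \ON$ in $M_0$ is constant on a set in $U_F$.

Work in $M_0$. By Fact \ref{AD facts}, each basic open set has nonmeager intersection with some fiber of $f$. So it contains a smaller basic open set in which that fiber is comeager. The basic open sets in which some fiber is comeager thus have dense union. This dense open set is coded in $M_0$, so its interpretation in $V$ contains the tuple $F$. This proves the claim.

\medskip
In particular, $U_F$ is an ultrafilter on $\pow(X_F)^{M_0}$. If $F \subseteq F'$, then the corresponding coordinate projection $X_{F'} \rightarrow X_F$ is in $M_0$ and pulls meager sets back to meager sets. Hence a set is in $U_F$ if and only if its preimage is in $U_{F'}$.

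Form the ultrapower of $M_0$ by this directed system. Its elements are represented by pairs $(F,f)$, where $f \in M_0$ is a function with domain $X_F$. Equality and membership between $(F,f)$ and $(F',f')$ are decided by $U_{F \cup F'}$, after composing $f$ and $f'$ with the projections.

\L o\'s's theorem holds for this ultrapower. Only the existential step needs an argument. Suppose
$$A = \{a \in X_F : M_0 \models (\exists y)\varphi(y,f(a))\} \in U_F.$$
For each $a \in A$, there is an $s \in {}^{<\omega}\sigma$ so that $M_0 \models \varphi(\Psi_{Z,\sigma}(\alpha,s),f(a))$ for some $\alpha$. Such sequences $s$ are coded by reals of $M_0$. By Fact \ref{AD facts} (2) in $M_0$, there is a function $u \in M_0$ which picks such an $s$ for all $a \in A$ outside a meager set. Let $\alpha(a)$ be the least ordinal which works with $u(a)$. Then $a \mapsto \Psi_{Z,\sigma}(\alpha(a),u(a))$ is in $M_0$ and supplies witnesses on a set in $U_F$.

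The constant functions therefore give an elementary embedding of $M_0$ into the ultrapower. By the claim, this embedding maps the ordinals onto the ordinals of the ultrapower. So the rank function of the ultrapower witnesses that it is wellfounded. It is also set-like, since each member of $(F,f)$ is represented by a function into $\bigcup \ran(f) \cup \{\emptyset\}$. Let $M$ be the transitive collapse and $j : M_0 \rightarrow M$ be the induced embedding. Then $j$ fixes every ordinal, and so $j(Z) = Z$. By elementarity, $M = L(Z,\reals^M)$.

Finally, let $c \in P$. For each $n$, the set $\{a : a(n) = c(n)\}$ is in $U_{\{c\}}$. Hence $(\{c\},\mathrm{id})$ represents $c$, and $c \in M$.
\end{proof}

It remains to choose $Z$ so that $L(\reals)$ is generic over $M$. For this one uses Woodin's direct limit of Vop\v{e}nka forcings; see \cite[Section 7]{Chan}. The proof of the part needed here is short.

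\begin{fact}\label{Vopenka fact}
(Vop\v{e}nka, Woodin) Assume $\ZF + \AD$. There are a set of ordinals $Z$ and a forcing $\bbQ \in L[Z]$ on an ordinal less than or equal to $\Theta$ with the following property. If $e : \omega \rightarrow \reals^V$ is generic over $V$ for ${}^{<\omega}\reals$, then $V[e]$ has a filter $H \subseteq \bbQ$ generic over $L[Z]$ so that $e \in L[Z][H]$.
\end{fact}

\begin{proof}
Let $\bbO$ consist of the nonempty $\OD$ subsets of the spaces $\reals^n$, $n \geq 1$. For $A \subseteq \reals^n$ and $B \subseteq \reals^m$ in $\bbO$, let $B \leq A$ if $m \geq n$ and $s \rest n \in A$ for all $s \in B$. Wellorder $\bbO$ first by $o(A)$ and then by the canonical wellordering of $\OD$. This wellordering is $\OD$. By Fact \ref{o fact}, its length is at most $\Theta$. Let $q \mapsto A_q$ be the resulting enumeration, and let $\bbQ$ be the induced copy of $\bbO$ on an ordinal. Let $Z$ be an $\OD$ set of ordinals coding $\bbQ$ and the relation
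$$R = \{(q,k,i,l) : (\forall s \in A_q)(k \in \dom(s) \wedge s(k)(i) = l)\}.$$

The set $H = \{q : (\exists n)(e \rest n \in A_q)\}$ is a filter. Let $D \in L[Z]$ be dense in $\bbQ$. Then $D$ is $\OD$. For $n \geq 1$, the set of $s \in \reals^n$ with no extension in $\bigcup_{q \in D} A_q$ is also $\OD$. If this set were nonempty, it would be a condition with no extension in $D$. So $\bigcup_{q \in D} A_q$ is dense in ${}^{<\omega}\reals$, and $H$ meets $D$. Lastly, $e(k)(i) = l$ if and only if $(q,k,i,l) \in R$ for some $q \in H$. Thus $e \in L[Z][H]$.
\end{proof}

The following is an instance of the intermediate model theorems of Grigorieff and Solovay \cite{Grigorieff}; see also \cite{Kanovei}. A proof is included in order to keep track of the size of the forcing.

\begin{lemma}\label{quotient lemma}
Let $Z$ be a set of ordinals, $\bbQ \in L[Z]$ be a forcing on an ordinal less than or equal to $\lambda$, and $H \subseteq \bbQ$ be generic over $L[Z]$. In $L[Z][H]$, let $I$ be a nonempty countable set of reals, and let $t \subseteq \omega$. Let $M = L(Z,I)$, and let $N$ be the least inner model containing $Z$, $I$, and $t$. Then $N$ is a generic extension of $M$ by a forcing which is a surjective image of $\lambda \times {}^{<\omega}I$ in $M$.
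\end{lemma}

\begin{proof}
Let $a \in L[Z][H]$ map $\omega$ onto $I$. Let $\dot a$ be a name for $a$ which is forced to be an $\omega$-sequence of reals. Say that $H'$ realizes a pair $(q,s) \in \bbQ \times {}^{<\omega}I$ if $H' \subseteq \bbQ$ is generic over $L[Z]$, $q \in H'$, $s \subseteq \dot a[H']$, and $\ran(\dot a[H']) = I$.

Let $Y = \bbQ \cup \pow(\bbQ)^{L[Z]} \cup I$, and let $K \subseteq \Coll(\omega,Y)$ be generic over $L[Z][H]$. It is also generic over $M$. Let $\bbS$ be the set of pairs which are realized by some filter in $L[Z][H][K]$, ordered coordinatewise. Since $Y$ is countable in $M[K]$, the existence of a filter realizing a given pair is a $\Sigma^1_1$ statement about a real of $M[K]$. So $\bbS$ is also the set of pairs realized in $M[K]$. By the homogeneity of the collapse, $\bbS \in M$.

\medskip
\noindent Claim: $J = \{(q,a \rest k) : q \in H \wedge k \in \omega\}$ is $\bbS$-generic over $M$.

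Every member of $J$ is realized by $H$, and $J$ is a filter on $\bbS$. Let $D \in M$ be dense in $\bbS$. There are $\alpha$ and $k$ so that $D = \Psi_{Z,I}(\alpha,a \rest k)$. Suppose $J \cap D = \emptyset$. Then some $q \in H$ forces over $L[Z]$ that
$$\text{no pair $(q',s')$ with $q' \in \dot H$ and $s' \subseteq \dot a$ belongs to $\Psi_{\check Z,\ran(\dot a)}(\check\alpha,\dot a \rest k)$.}$$
Choose $(q',s') \in D$ below $(q,a \rest k)$, and let $H'$ realize it. Then $q \in H'$, $\ran(\dot a[H']) = I$, and $\dot a[H'] \rest k = a \rest k$. So in $L[Z][H']$, the set mentioned in the displayed statement is $D$. The pair $(q',s')$ now contradicts what $q$ forces. This proves the claim.

\medskip
Since $H \in M[J]$, there is an $\bbS$-name $\dot t \in M$ with $\dot t[J] = t$. In $M$, let $\bbB$ be the regular open algebra of $\bbS$, and let $b_n$ be the Boolean value of $\check n \in \dot t$. Let $E_0 = \{b_n : n \in \omega\}$. Obtain $E_{\xi + 1}$ from $E_\xi$ by adding the complements of its members and the suprema of all its subsets in $M$. Take unions at limits. This sequence stabilizes at a complete subalgebra $\bbB_0$ of $\bbB$.

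Let $G_0$ be the intersection with $\bbB_0$ of the generic ultrafilter induced by $J$. Then $G_0$ is $\bbB_0$-generic over $M$, and $t \in M[G_0]$. Conversely, $N$ computes the sets $G_0 \cap E_\xi$ by recursion on $\xi$. One has $b_n \in G_0$ if and only if $n \in t$; the complement of $b$ is in $G_0$ if and only if $b \notin G_0$; and the supremum of a set in $M$ is in $G_0$ if and only if that set meets $G_0$. Thus $G_0 \in N$, and $N = M[G_0]$.

For $p \in \bbS$, let $p^*$ be the least element of $\bbB_0$ above the image of $p$ in $\bbB$. Every nonzero $b \in \bbB_0$ is above the image of some $p$, and then $p^* \leq b$. So $\bbP = \{p^* : p \in \bbS\}$ is dense in $\bbB_0 \setminus \{0\}$. It is a surjective image of $\lambda \times {}^{<\omega}I$ in $M$, and $N = M[G_0 \cap \bbP]$.
\end{proof}

\begin{theorem}\label{main theorem}
Assume $\ZF + \AD$ and that there is a normal fine measure on $\pow_{\omega_1}(\reals)$. Let $\lambda = \Theta^{L(\reals)}$. There are an inner model $M \models \ZF + \DC + \AD$ with $\reals^M \neq \reals$, a forcing $\bbP \in M$ which is a surjective image of $\lambda \times \reals^M$ in $M$, and a filter $G \subseteq \bbP$ generic over $M$ so that $M[G] = L(\reals)$.
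\end{theorem}

\begin{proof}
Throughout the proof, $\reals$ denotes $\reals^V$. Apply Fact \ref{Vopenka fact} inside $L(\reals)$ to obtain $Z$ and $\bbQ$. By Fact \ref{countable model fact}, there is a countable $\sigma$ so that $M_0 = L(Z,\sigma)$ satisfies $\DC + \AD$ and $\reals^{M_0} = \sigma$. An enumeration of $\sigma$ is coded by a real, so $\sigma$ belongs to $L(\reals)$ and is countable there. Apply Lemma \ref{ultrapower lemma} inside $L(\reals)$ to obtain $P$, $M$, and $j$. Let $I = \reals^M$, so that $M = L(Z,I) \subseteq L(\reals)$.

By elementarity, $M \models \ZF + \DC + \AD$. Also $\omega_1^M = j(\omega_1^{M_0}) = \omega_1^{M_0}$. This ordinal is a surjective image of $\sigma$, and so is countable. A real coding it cannot be in $M$. Hence $I \neq \reals$.

Let $t \subseteq \omega$ code the tree of $P$, and let $N$ be the least inner model containing $Z$, $I$, and $t$. Clearly $N \subseteq L(\reals)$. Each $z \in \cantor$ is recursive in $t$ together with the branch of this tree which takes direction $z(n)$ at its $n^\text{th}$ splitting node. That branch is in $P \subseteq I$. So $N$ has every real, and $N = L(\reals)$.

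Let $e$ be generic over $V$ for ${}^{<\omega}\reals$, and let $H$ be as in Fact \ref{Vopenka fact}. Then $\reals$ is a countable set in $L[Z][H]$. It follows that $L(\reals) \subseteq L[Z][H]$. In particular, $I$ and $t$ are in $L[Z][H]$, and $I$ is countable there. By Lemma \ref{quotient lemma}, $L(\reals) = M[G]$, where $G$ is generic over $M$ for a forcing $\bbP$ which in $M$ is a surjective image of $\lambda \times {}^{<\omega}I$, and hence of $\lambda \times I$. Although $e$ was used to find them, $\bbP$ and $G$ belong to $L(\reals)$. Their stated properties are absolute, so the conclusion holds in $V$.
\end{proof}

\begin{corollary}\label{consistency corollary}
If $\ZF + \AD_\reals$ is consistent, or merely $\ZFC$ with $\omega^2$ Woodin cardinals, then $\ZF + \DC + \AD$ is consistent with the following statement: there are an ordinal $\lambda$ and a forcing $\bbP$ which is a surjective image of $\lambda \times \reals$ so that
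$$1_\bbP \forces_\bbP \AD \wedge \check\reals \subsetneq \dot\reals \wedge \dot\Theta = \check\lambda.$$
\end{corollary}

\begin{proof}
By \cite{Solovay} and \cite{Trang}, either assumption gives the consistency of the hypothesis of Theorem \ref{main theorem}. In the model $M$ of that theorem, restrict $\bbP$ below a condition of $G$ which forces the displayed statement.
\end{proof}

This answers Question \ref{main question}. It also shows that the inequality $\lambda < \Theta^{V[G]}$ in Theorem \ref{small forcing theorem} cannot be weakened to $\lambda \leq \Theta^{V[G]}$, even if the ground model satisfies $\DC + \AD$.

In the example, $\Theta^M = \Theta^{M_0} \leq \omega_1^{L(\reals)}$, so the forcing increases $\Theta$. By the theorem of Ikegami and Trang quoted in the introduction, a forcing which preserves $\AD$ cannot do this over a model of $\AD^+ + V = L(\pow(\reals))$.

\begin{question}\label{final question}
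Assume $\ZF + \AD$. Must a forcing which adds a real and preserves $\AD$ increase $\Theta$?

Assume $\ZF + \AD + V = L(\reals)$. Does every forcing which adds a real destroy $\AD$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Chan}
W. Chan, \emph{An introduction to combinatorics of determinacy}, arXiv:1906.04344.

\bibitem{CJ}
W. Chan and S. Jackson, \emph{The destruction of the axiom of determinacy by forcings on $\mathbb{R}$ when $\Theta$ is regular}, Israel J. Math. \textbf{241} (2021), 119--138; arXiv:1903.07005.

\bibitem{Grigorieff}
S. Grigorieff, \emph{Intermediate submodels and generic extensions in set theory}, Ann. of Math. (2) \textbf{101} (1975), 447--490.

\bibitem{IT}
D. Ikegami and N. Trang, \emph{Preservation of AD via forcings}, arXiv:2304.00449.

\bibitem{Kanamori}
A. Kanamori, \emph{The higher infinite}, second ed., Springer, 2003.

\bibitem{Kanovei}
V. Kanovei, \emph{A generalization of Solovay's $\Sigma$-construction with application to intermediate models}, arXiv:1403.5757.

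\bibitem{Kechris}
A. S. Kechris, \emph{On a notion of smallness for subsets of the Baire space}, Trans. Amer. Math. Soc. \textbf{229} (1977), 191--207.

\bibitem{KKMW}
A. S. Kechris, E. M. Kleinberg, Y. N. Moschovakis, and W. H. Woodin, \emph{The axiom of determinacy, strong partition properties and nonsingular measures}, Cabal Seminar 77--79, Lecture Notes in Math., vol. 839, Springer, 1981, pp. 75--99.

\bibitem{KW}
A. S. Kechris and W. H. Woodin, \emph{Generic codes for uncountable ordinals, partition properties, and elementary embeddings}, Games, Scales, and Suslin Cardinals: The Cabal Seminar, Volume I, Lecture Notes in Logic, vol. 31, Cambridge Univ. Press, 2008.

\bibitem{Mycielski}
J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. \textbf{55} (1964), 139--147.

\bibitem{Solovay}
R. M. Solovay, \emph{The independence of DC from AD}, Cabal Seminar 76--77, Lecture Notes in Math., vol. 689, Springer, 1978, pp. 171--183.

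\bibitem{Talagrand}
M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\bibitem{Trang}
N. Trang, \emph{Structure theory of $L(\mathbb{R},\mu)$ and its applications}, J. Symb. Log. \textbf{80} (2015), 29--55.

\bibitem{VW}
B. Veli\v{c}kovi\'c and W. H. Woodin, \emph{Complexity of reals in inner models of set theory}, Ann. Pure Appl. Logic \textbf{92} (1998), 283--295. Numbering follows arXiv:math/9501203.

\end{thebibliography}

\end{document}
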